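\documentclass{amsproc}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{set}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cE{{\mathcal E}}
\def\cU{{\mathcal U}}
\def\f{\varphi}
\def\til{\widetilde}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{On Fano manifolds with two conic bundle structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complex projective manifold of Picard number two with two conic bundle structures has dimension at most nine. If one of the two fibrations is smooth, or if one of the two bases has fourth Betti number equal to one, the bound drops to six, and is then sharp. The proof measures the failure of the Chern--Wu relation on a conic bundle by a cohomology class on the double cover of its discriminant.
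\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A Fano manifold of Picard number two has two extremal contractions, and one expects it to be very special when both of them have small fibers. The first case to consider is that of two fibrations all of whose fibers are curves. By results of Ando and Wi\'sniewski (cf. \cite{An}, \cite{Wi}) they are then conic bundles over smooth bases, and the basic question is whether such manifolds exist in arbitrarily large dimension.

In the absence of singular fibers the answer is known. Mu\~noz, Occhetta and Sol\'a Conde classified the manifolds of Picard number two with two $\P^1$-bundle structures, assuming that one base has $b_4=1$ (cf. \cite[Thm.~6.5]{MOS1}). Watanabe removed this assumption in \cite{Wa}; see \cite{MOSW} and \cite{OSWW} for arbitrary Picard number. The outcome is the list of complete flag manifolds of rank two, whose dimensions are $2$, $3$, $4$ and $6$. The case of a $\P^1$-bundle whose second contraction has singular fibers is covered by the classification of Fano bundles in \cite{MOS2}, provided that $H^4$ of the base of the $\P^1$-bundle is $\Z$.

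Those results on Picard number two rely on the Chern--Wu relation, a quadratic equation satisfied by the tautological class of a $\P^1$-bundle. On a conic bundle with singular fibers it is replaced by a cubic equation. To our knowledge no bound on the dimension was known when both fibrations are singular, nor when one of them is singular and nothing is assumed on $H^4$. We prove the following:

\begin{theorem}\label{thm:main}
Let $X$ be a complex projective manifold of Picard number two with two different conic bundle structures $\pi_i:X\to Y_i$, $i=1,2$. Then:
\begin{enumerate}
\item $\dim X\leq 9$;
\item if $\pi_i$ is smooth for some $i$, or $b_4(Y_i)=1$ for some $i$, then $\dim X\leq 6$.
\end{enumerate}
\end{theorem}

There are examples of dimension six, also with two singular fibrations. We have not been able to decide whether the dimensions $7$, $8$ and $9$ occur.

The paper is organized as follows. In Section \ref{sec:conic} we study a single conic bundle $X\to Y$. The obstruction to the Chern--Wu relation lies in a summand of $H^4(X)$, analogous to the Prym variety of a conic bundle threefold (cf. \cite{Be}). If $\dim Y\geq 6$, two classes in this summand can be multiplied to give a class on $Y$, and these products are orthogonal to the locus of double lines (Proposition \ref{prop:product}). In Section \ref{sec:two} we compare the two fibrations, and a dimension count gives the second part of Theorem \ref{thm:main}. The last step there, from a quadratic relation to a root of unity of degree at most two, is the argument of \cite[Prop.~4.4]{MOS1}. Section \ref{sec:bound} contains the proof of the first part, and Section \ref{sec:ex} some examples and a consequence for Fano bundles.

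\subsection{Setup}\label{ssec:setup}
By a {\em conic bundle} we mean a flat morphism between complex projective manifolds whose fibers are isomorphic to plane conics. Cohomology is taken with real coefficients, and $H^{2,2}$ denotes the space of real classes of type $(2,2)$. We use the same symbol for a class on the base of a conic bundle and for its pull-back.

\begin{set}\label{set:one}
$\pi:X\to Y$ will be a conic bundle, where $X$ is a Fano manifold of Picard number two and dimension $n+1$. Then $Y$ is simply connected and $b_2(Y)=1$. We denote by $H$ an ample $\Q$-divisor on $Y$.
\end{set}

We refer to \cite{Be} and \cite{Sa} for the following facts. The manifold $X$ is a divisor in the Grothendieck projectivization of a rank three bundle $E$ on $Y$. It is defined by a nowhere vanishing section $q$ of $S^2E\otimes L$, with $L$ a line bundle. Let $\cE$ be the $\Q$-twisted bundle $E\langle L/2\rangle$, let $c_1,c_2,c_3$ be its Chern classes, and let $\xi$ be the restriction to $X$ of its tautological class. The normal bundle of $X$ in $\P(E)$ has class $2\xi$, the discriminant $\Delta\subset Y$ has class $2c_1$, and $K_{X/Y}=c_1-\xi$. Moreover
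\begin{equation}\label{eq:cubic}
\xi^3-c_1\xi^2+c_2\xi-c_3=0,\qquad \pi_*\xi=2,\qquad \pi_*\xi^2=2c_1.
\end{equation}

Let $Z\subset\Delta$ be the scheme where $q$ has rank one. Near a point of $Z$ the equation of $X$ can be written as $w^2=Au^2+Buv+Cv^2$, and $Z$ is given by $A=B=C=0$. The smoothness of $X$ means that the binary forms $dA\,u^2+dB\,uv+dC\,v^2$ make up a linear system without base points. So we may assume that $dA$ and $dC$ are independent. Hence every connected component of $Z$ is either a local complete intersection of codimension three in $Y$, or smooth of codimension two.

All curves contracted by $\pi$ are numerically proportional. Therefore a prime divisor of $X$ that does not dominate $Y$ is a union of fibers, and the inverse image of every component of $\Delta$ is irreducible.

We will use two consequences of $b_2(Y)=1$. By the Hodge--Riemann relations, for $n\geq 4$ the form $(g,g')\mapsto gg'H^{n-4}$ is positive definite on $H^{2,2}(Y)$. Secondly, if $\Delta\neq\emptyset$ then $\Delta$ is ample. By the Lefschetz theorem it is then simply connected for $n\geq 3$, and
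\begin{equation}\label{eq:lef}
H^k(Y)\to H^k(\Delta)\ \mbox{ is bijective for }k\leq n-2\mbox{ and injective for }k=n-1.
\end{equation}

\section{The Chern--Wu relation on a conic bundle}\label{sec:conic}

Throughout this section $\pi:X\to Y$ is as in Setup \ref{set:one}.

\begin{definition}\label{def:prym}
The {\em Prym space} of $\pi$ is
$$P:=\{\psi\in H^{2,2}(X)\mid \pi_*\psi=0,\ \pi_*(\xi\psi)=0\},$$
and its {\em Chern--Wu class} is $\theta:=\xi^2-c_1\xi+c_2$.
\end{definition}

It follows from (\ref{eq:cubic}) that $\theta\in P$, and that
\begin{equation}\label{eq:dec}
H^{2,2}(X)=H^{2,2}(Y)\oplus\R\,\xi H\oplus P.
\end{equation}

Let $\til\Delta$ be the reduced scheme of triples $(y,N,N')$, where $N,N'\subset E_y$ are spanned by two linear forms whose product is $q(y)$. It carries an involution $\iota$ exchanging $N$ and $N'$. The orbits of $\iota$ are the fibers of the projection $\nu:\til\Delta\to\Delta$, and its fixed locus is $\til Z:=\nu^{-1}(Z)$. By Section \ref{ssec:setup}, every irreducible component of $\til\Delta$ is $\iota$-invariant.

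We regard $N$ and $N'$ as line subbundles of $\nu^*E$. Let $p:\cU=\P(\nu^*E/N)\to\til\Delta$ be the universal line, with evaluation $\ev:\cU\to X$, and set
$$\tau:=p_*\ev^*:H^k(X)\longrightarrow H^{k-2}(\til\Delta).$$

\begin{lemma}\label{lem:leray}
Let $\eta\in H^k(X)$ be a class with $\pi_*\eta=0$. Then $\tau(\eta)$ is anti-invariant under $\iota$. If moreover $\pi_*(\xi\eta)=0$ and $\tau(\eta)=0$, then $\eta=0$. In particular $\tau$ is injective on $P$, and $P=0$ if $\pi$ is smooth.
\end{lemma}

\begin{proof}
Integration over the fibers and over the lines defines morphisms of sheaves $R^2\pi_*\R\to\R_Y$ and $R^2\pi_*\R\to\nu_*\R$, which induce $\pi_*$ and $\tau$. On $\Delta$, the invariant part of the second one is half of the first one. This proves the first assertion.

Checking on stalks we see that $R^2\pi_*\R\to\R_Y\oplus(\nu_*\R)^-$ is an isomorphism and that $R^1\pi_*\R=0$. So the Leray spectral sequence gives an exact sequence
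$$H^k(Y)\longrightarrow H^k(X)\longrightarrow H^{k-2}(Y)\oplus H^{k-2}(\til\Delta)^-.$$
If $\pi_*\eta$ and $\tau(\eta)$ vanish, then $\eta$ is the pull-back of a class $g$, and $2g=\pi_*(\xi\eta)$.
\end{proof}

Assume now that $n\geq 6$ and $\Delta\neq\emptyset$. The invariant part of $H^*(\til\Delta)$ is $H^*(\Delta)$. Hence, by (\ref{eq:lef}), for $\psi,\psi'\in P$ there is a unique class $\psi\circ\psi'\in H^4(Y)$ such that
$$\nu^*(\psi\circ\psi')=-\tau(\psi)\,\tau(\psi').$$
It has type $(2,2)$, because all the maps involved are compatible with mixed Hodge structures. We denote by $U\subset H^{2,2}(Y)$ the span of these classes, and we define rational classes
$$\alpha:=\theta\circ\theta\in U,\qquad \beta:=c_2-\alpha.$$

\begin{proposition}\label{prop:product}
Assume that $n\geq 6$ and $\Delta\neq\emptyset$. Then:
\begin{enumerate}
\item $(\psi\circ\overline\psi)H^{n-2}>0$ for every nonzero $\psi\in P\otimes\C$;
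\item $\dim U\geq\dim P$;
\item $\beta P=0$ in $H^8(X)$, and $\beta U$ restricts to zero on $\Delta$;
\item $c_3-c_1\alpha$ restricts to zero on $\Delta$;
\item $\beta H^{n-2}>0$, and for $n\geq 7$ the class $\beta H$ is represented by a nonzero effective $\Q$-cycle.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\widehat\Delta$ be a resolution of $\til\Delta$. The image of $H^4(X)$ under $\tau$ is pure of weight two, while the kernel of $H^2(\til\Delta)\to H^2(\widehat\Delta)$ is the part of weight at most one (cf. \cite[8.2.5]{De}). So, by Lemma \ref{lem:leray}, $\tau(\psi)$ pulls back to a nonzero $(1,1)$-class on $\widehat\Delta$. Being anti-invariant, it is orthogonal to $H^{n-2}$ on every component. Since $H$ is nef and big on every component, the Hodge index theorem gives $\tau(\psi)\tau(\overline\psi)H^{n-3}\leq 0$.

We must exclude equality. Let $S\subset\til\Delta$ be the inverse image of a general complete intersection surface in $\Delta$, cut out by a smooth threefold $Y'\subset Y$. Then $X':=\pi^{-1}(Y')$ is smooth. If equality holds, the Hodge index theorem on a resolution of $S$ and the same argument with weights give $\tau(\psi)_{|S}=0$. The proof of Lemma \ref{lem:leray} applies to $X'\to Y'$, so $\psi_{|X'}=0$. Consequently $\psi H^{n-3}=0$.

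Now let $D\subset X$ be a general divisor of large degree. It contains no component of a fiber of $\pi$, so $H_{|D}$ is ample. As $\psi H^{n-3}=0$, the class $\psi_{|D}$ is primitive, and it is nonzero by the Lefschetz theorem. The Hodge--Riemann relations give $\psi\overline\psi H^{n-4}D>0$. On the other hand $D$ is a combination of $H$ and $\xi$, and we claim that $\psi\overline\psi H^{n-4}\xi=0$, which is a contradiction.

To prove the claim, note that $\psi$ vanishes on $X\setminus\pi^{-1}(\Delta)$ by the Leray--Hirsch theorem. By \cite[8.2.8]{De} it is then the Gysin image of a class $\xi g_0+g_1$ on the pull-back $\widehat\cU$ of $\cU$ to $\widehat\Delta$, with $g_m\in H^{2m}(\widehat\Delta)$. Hence, with $x:=\overline\psi H^{n-4}$, the number $\psi x\xi$ is a sum of integrals over $\widehat\Delta$ of $g_0\,p_*(\xi^2\ev^*x)$ and $g_1\,p_*(\xi\ev^*x)$. We may take $\widehat\Delta$ to be $\iota$-equivariant. The Gysin image of $g_0$, and that of the invariant part of $g_1$, have zero direct image under $\pi$ and invariant image under $\tau$. By the exact sequence in Lemma \ref{lem:leray} they come from $Y$. The equalities $\pi_*\psi=\pi_*(\xi\psi)=0$ then force both of them to vanish, so we may assume that $g_0=0$ and that $g_1$ is anti-invariant. Since $\psi H^{n-3}=0$, cutting with $H^{n-3}$ and using the Hodge index theorem shows that $g_1$ is numerically trivial on general complete intersection surfaces modulo curves contracted in $\til\Delta$. So $g_1$ is a combination of exceptional divisors of $\widehat\Delta\to\til\Delta$. These divisors lie over $Z$, where the two lines coincide, and therefore a divisor and its conjugate have the same Gysin image in $X$. Thus the Gysin image of $g_1$ is zero, and the claim follows.

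Therefore $\tau(\psi)\tau(\overline\psi)H^{n-3}<0$, which is (1) because $\Delta$ is a positive multiple of $H$.

(2) Let $\psi\in P\otimes\C$ satisfy $\psi\circ\psi=0$. On $\Delta$ we have $(\psi\circ\overline\psi)^2=(\psi\circ\psi)(\overline\psi\circ\overline\psi)=0$. Hence $(\psi\circ\overline\psi)^2H^{n-4}=0$, so $\psi\circ\overline\psi=0$, and $\psi=0$ by (1). The quadratic map $\psi\mapsto\psi\circ\psi$ from $P\otimes\C$ to $U\otimes\C$ has then no nontrivial zero, and this forces $\dim U\geq\dim P$.

(3) and (4). Let $-\omega$ be the first Chern class of $N\langle L/2\rangle$. Since $q$ trivializes $N\otimes N'\otimes L$, the class of $N'\langle L/2\rangle$ is $\omega$, and $\iota^*\omega=-\omega$. The quotient of $\cE$ by $N\langle L/2\rangle$ has Chern classes $c_1+\omega$ and $c_2+c_1\omega+\omega^2$. It follows that
$$\tau(\theta)=\omega,\qquad \nu^*\alpha=-\omega^2,\qquad \nu^*c_3=-\omega(c_2+c_1\omega+\omega^2).$$
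The invariant part of the last equality is (4).

The rank two bundle $N'^\vee\otimes(\nu^*E/N)$ has second Chern class $c_2+\omega^2=\nu^*\beta$, and its canonical section vanishes exactly on $\til Z$. So $\nu^*\beta$ vanishes on $\til\Delta\setminus\til Z$. For $\psi\in P$, the anti-invariant class $\tau(\psi)$ vanishes on $\til Z$, hence on a neighborhood of it. Therefore $\nu^*\beta\cdot\tau(\psi)=0$. This shows that $\beta U$ vanishes on $\Delta$, and Lemma \ref{lem:leray} applied to $\beta\psi$ gives $\beta\psi=0$.

(5) The scheme $Z$ is not empty. Otherwise $\nu$ would be an unramified double cover of a simply connected space, and $\iota$ would not preserve the components of $\til\Delta$.

Let $\cE'$ be the quotient of $\cE_{|Z}$ by $N\langle L/2\rangle$; it has first Chern class $c_1$. Inside the bundle of quadratic forms, those of rank one form a smooth subvariety of codimension three, with normal bundle $S^2\cE'$. Its intersection product with the section $q$ is supported on $Z$ and has class $4(c_1c_2-c_3)$ (cf. \cite{HT}).

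The components of $Z$ of codimension three contribute effective cycles. On a component of codimension two the excess bundle is a rank one quotient $M$ of $S^2\cE'$, whose kernel is a pencil without base points. So $S^2\cE'\to M$ is a nondegenerate form, and $c_1(M)=c_1$ is ample. Hence $c_1c_2-c_3$ is represented by a nonzero effective $\Q$-cycle. By (4) it agrees with $c_1\beta$ on $\Delta$, and by (\ref{eq:lef}) also on $Y$ if $n\geq 7$.
\end{proof}

\begin{corollary}\label{cor:ineq}
If $n\geq 6$, then $\dim P\leq h^{2,2}(Y)-1$. If equality holds and $\Delta\neq\emptyset$, there is an orthogonal decomposition $H^{2,2}(Y)=\R\beta\oplus U$.
\end{corollary}

\begin{proof}
If $\Delta=\emptyset$, then $P=0$. Otherwise $\beta$ is nonzero and orthogonal to $U$, and $\dim U\geq\dim P$.
\end{proof}

\section{Comparing the two fibrations}\label{sec:two}

\begin{set}\label{set:two}
$X$ will be as in Theorem \ref{thm:main}, of dimension $n+1\geq 3$. By Kleiman's criterion $X$ is Fano, so $\pi_1$ and $\pi_2$ are as in Setup \ref{set:one}. The objects attached to $\pi_i$ carry the index $i$, and $j$ always denotes the other index. We normalize $H_i$ to have degree two on the fibers of $\pi_j$. We define $t_i,a_i\in\Q$ by
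$$\xi_i=H_j-t_iH_i,\qquad K_{X/Y_i}=a_iH_i-H_j,$$
so that $c_1(\cE_i)=(a_i-t_i)H_i$.
\end{set}

We start with three elementary lemmas.

\begin{lemma}\label{lem:pos}
\begin{enumerate}
\item Let $V\subset X$ be irreducible of dimension $v$. If $v-\dim\pi_1(V)\leq m\leq\dim\pi_2(V)$, then $H_1^{v-m}H_2^m\cdot V>0$.
\item Multiplication by $H_i$ is injective on $H^k(X)$ for $k<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $H_1+H_2$ is ample, the two bounds in (1) are the smallest and the largest $m$ for which the product is positive. The intermediate cases follow from the Khovanskii--Teissier inequalities (cf. \cite[1.6]{La}). For (2), take a general divisor $D\subset X$ of large degree. Then $H_i$ is ample on $D$, and we apply the weak and hard Lefschetz theorems.
\end{proof}

The next argument uses the towers of chains of fibers that are familiar from the smooth case (cf. \cite{MOSW}, \cite{OSWW}).

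\begin{lemma}\label{lem:chain}
A class $\eta\in H^k(X)$, $k>0$, which is a pull-back both from $Y_1$ and from $Y_2$ is zero.
\end{lemma}

\begin{proof}
Let $T_0$ be a general point of $X$. Define $T_m:=T_{m-1}\times_{Y_i}X$, with $i\equiv m$ modulo two, and let $g_m:T_m\to X$ be the second projection. Then $g_m^*\eta$ is the pull-back of $g_{m-1}^*\eta$, so it is zero for all $m$.

The manifold $X$ is connected by chains of fibers of $\pi_1$ and $\pi_2$. Otherwise the quotient by these chains (cf. \cite[IV.4.16]{Ko}) would provide a nonzero effective divisor of degree zero on both extremal rays. Hence $g_m$ is surjective for $m\gg 0$, and then $g_m^*$ is injective.
\end{proof}

\begin{lemma}\label{lem:roots}
Let $s_0,\dots,s_l$, $l\geq 2$, satisfy $s_{m+2}=us_{m+1}-vs_m$ with $u,v\in\Q$. If $s_0=s_l=0$ and $s_1\neq 0$, then $s_m=0$ for some $m\in\{2,3,4,6\}$ with $m\leq l$.
\end{lemma}

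\begin{proof}
Let $z,z'$ be the roots of $z^2-uz+v$. If $z=z'$, then $s_m=s_1mz^{m-1}$, so $z=0$ and $s_2=0$. Otherwise $s_m=s_1(z^m-z'^m)/(z-z')$. Then $z/z'\neq 1$ is an $l$-th root of unity of degree at most two over $\Q$, and its order is $2$, $3$, $4$ or $6$.
\end{proof}

\begin{proposition}\label{prop:theta}
Let $X$ be as in Setup \ref{set:two}. If $\theta_1=\theta_2=0$, then $n=2$, $3$ or $5$.
\end{proposition}

\begin{proof}
Since $b_2(Y_i)=1$, there is a nonzero rational quadratic form $Q(H_1,H_2)$ with $\pi_{1*}Q=\pi_{2*}Q=0$. The coefficient of $H_2^2$ in $Q$ is not zero. Indeed, otherwise $\pi_{1*}Q=0$ would make $Q$ a multiple of $H_1^2$, and $\pi_{2*}H_1^2\neq 0$ by Lemma \ref{lem:pos}.

As $\theta_i=0$, the class $Q$ lies in the first two summands of (\ref{eq:dec}), and hence in the first one. This holds for both fibrations, so $Q=0$ in $H^4(X)$ by Lemma \ref{lem:chain}. Thus Lemma \ref{lem:roots} applies to $s_m:=H_1^{n+1-m}H_2^m$, with $l=n+1$. Since $s_m>0$ for $1\leq m\leq n$, we get $n+1\in\{3,4,6\}$.
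\end{proof}

\begin{proposition}\label{prop:count}
Let $X$ be as in Setup \ref{set:two}, with $n\geq 6$. Then
$$\dim P_1=\dim P_2=h^{2,2}(Y_1)-1=h^{2,2}(Y_2)-1\geq 1.$$
\end{proposition}

\begin{proof}
By Lemma \ref{lem:chain}, $H^{2,2}(Y_i)$ injects into $H^{2,2}(X)/H^{2,2}(Y_j)$, which has dimension $1+\dim P_j$ by (\ref{eq:dec}). Together with Corollary \ref{cor:ineq} this gives
$$\dim P_1\leq h^{2,2}(Y_1)-1\leq\dim P_2\leq h^{2,2}(Y_2)-1\leq\dim P_1.$$
The common value is not zero, by Proposition \ref{prop:theta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
If $\pi_i$ is smooth, then $P_i=0$. If $b_4(Y_i)=1$, then $h^{2,2}(Y_i)=1$. In both cases Proposition \ref{prop:count} forces $n\leq 5$.
\end{proof}

\section{Bounding the dimension}\label{sec:bound}

In this section we prove Theorem \ref{thm:main} (1), by showing that the following situation is impossible.

\begin{set}\label{set:nine}
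$X$ will be as in Setup \ref{set:two}, with $n\geq 9$.
\end{set}

By Proposition \ref{prop:count} both fibrations have singular fibers. A line in a fiber of $\pi_j$ has $H_i$-degree one, so $a_i$ and $2t_i$ are integers. We have $a_i-t_i>0$ because $\Delta_i\neq\emptyset$, and $a_i+t_i>0$ because $\pi_{i*}H_j^2=2(a_i+t_i)H_i$. In particular $a_i\geq 1$.

By Corollary \ref{cor:ineq} and Proposition \ref{prop:product} we may write
$$H_i^2=f_i+e_i,\qquad e_i\in U_i,\qquad \beta_i=\gamma_if_i,\quad\gamma_i\in\Q_{>0}.$$
As $n\geq 9$, the relations of Proposition \ref{prop:product} hold on $Y_i$, by (\ref{eq:lef}):
\begin{equation}\label{eq:rel}
f_iU_i=0,\qquad f_iP_i=0,\qquad c_3(\cE_i)=c_1(\cE_i)\alpha_i.
\end{equation}
Since $H_i^2U_i\neq 0$, the class $e_i$ is not zero, and $e_iH_i^{n-2}=e_i^2H_i^{n-4}>0$ on $Y_i$. Moreover, Proposition \ref{prop:product} (5) and Lemma \ref{lem:pos} give
\begin{equation}\label{eq:pos}
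f_iH_i^{n-1-m}H_j^m>0\quad\mbox{for }1\leq m\leq n-3.
\end{equation}

The equality $f_i\theta_i=0$ is a Chern--Wu relation with rational coefficients:
\begin{equation}\label{eq:CW}
f_iq_i=0,\qquad q_i:=(H_j-t_iH_i)(H_j-a_iH_i)+\gamma_iH_i^2.
\end{equation}
Set $z=H_j/H_i$, and consider the two-dimensional algebra $A_i:=\R[z]/(q_i/H_i^2)$.

Let $\eta\in H^{2k}(X)$, $1\leq k\leq n-2$, be a polynomial in $H_1$, $H_2$ and classes of $H^{2,2}(X)$. By (\ref{eq:dec}), (\ref{eq:rel}) and (\ref{eq:CW}) we have
$$f_i\eta=f_iH_i^{k-1}(uH_i+vH_j),$$
and $u,v\in\R$ are unique because $f_iH_i^k\neq 0$. We define $\f_i(\eta):=u+vz\in A_i$. The map $\f_i$ is multiplicative in this range of degrees, and $\f_i(\eta)=0$ if and only if $f_i\eta=0$. For $k=2$ the decomposition (\ref{eq:dec}) shows that
\begin{equation}\label{eq:push}
\pi_{i*}\eta=2vH_i.
\end{equation}

The element $z$ is invertible in $A_i$. Otherwise $H_j$ would annihilate the nonzero class $f_i(H_j-(a_i+t_i)H_i)\in H^6(X)$, contradicting Lemma \ref{lem:pos}. Since $f_je_j=0$ and $f_j+e_j=H_j^2$, it follows that
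$$\varepsilon_i:=\f_i(f_j)/z^2$$
is an idempotent of $A_i$.

\begin{lemma}\label{lem:idem}
The idempotents $\varepsilon_1$ and $\varepsilon_2$ are different from $0$ and $1$.
\end{lemma}

\begin{proof}
We have $\varepsilon_i=0$ if and only if $f_1f_2=0$. We have $\varepsilon_i=1$ if and only if $f_1f_2H_1$ and $f_1f_2H_2$ are linearly independent. Neither condition depends on $i$.

Set $s_m:=f_1H_1^{n-1-m}H_2^m$ for $0\leq m\leq n-1$. These numbers satisfy the recurrence given by (\ref{eq:CW}). Moreover $s_0=0$, and $s_1,\dots,s_6$ are positive by (\ref{eq:pos}).

If the idempotents are $0$, then $\pi_{2*}f_1=0$ by (\ref{eq:push}). So $s_{n-1}=0$, contradicting Lemma \ref{lem:roots}.

If they are $1$, then $f_1H_2^2=f_1f_2=f_2H_1^2$. Hence $\f_2(H_1^2q_1)=0$, and therefore $f_2q_1=0$. The formula $s_m=f_2H_1^{n+1-m}H_2^{m-2}$, for $2\leq m\leq n+1$, then extends our sequence and preserves the recurrence. It gives $s_{n+1}=0$, again contradicting Lemma \ref{lem:roots}.
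\end{proof}

Thus $q_i$ has two different nonzero real roots $x_i$ and $y_i$, at which $\varepsilon_i$ takes the values $1$ and $0$, respectively. This means that
\begin{equation}\label{eq:eigen}
f_if_j(H_j-x_iH_i)=0,\qquad f_ie_j(H_j-y_iH_i)=0.
\end{equation}
In particular $x_1x_2=1$. By (\ref{eq:CW}) and (\ref{eq:push}) we also have
\begin{equation}\label{eq:lambda}
x_i+y_i=a_i+t_i,\qquad \pi_{i*}f_j=2\lambda_iH_i,\quad\mbox{where }\lambda_i=\frac{x_i^2}{x_i-y_i}\neq 0.
\end{equation}

\begin{lemma}\label{lem:numbers}
There are real numbers $k_1,k_2>0$ such that, for $i=1,2$,
$$y_i=\frac{1}{a_j},\qquad t_i=t_j(t_i^2+k_i),\qquad \lambda_i=\frac{a_i^2(a_i-t_i)}{(a_i-t_i)^2+k_i}.$$
\end{lemma}

\begin{proof}
The map $\f_j$ is injective on $U_i$, because $\pi_{i*}(gf_j)=2\lambda_igH_i$ for $g\in U_i$. Its image is annihilated by $\varepsilon_j$, so $U_i=\R e_i$. Write $\alpha_i=k_ie_i$. By Proposition \ref{prop:product} (1), $k_i\geq 0$, with equality only if $\theta_i=0$. Multiplying (\ref{eq:cubic}) by $e_i$ and using (\ref{eq:rel}) we get
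\begin{equation}\label{eq:ecubic}
e_i(H_j-a_iH_i)\,p_i=0,\qquad p_i:=(H_j-t_iH_i)^2+k_iH_i^2.
\end{equation}

By Proposition \ref{prop:theta} we may assume that $k_1>0$. Multiply (\ref{eq:ecubic}) for $i=1$ by $f_2$. The class $e_1f_2H_1^3$ is nonzero, since its direct image on $Y_1$ is $2\lambda_1e_1H_1^4$. So (\ref{eq:eigen}) shows that $1/y_2$ is a real root of $(z-a_1)((z-t_1)^2+k_1)$. Hence $y_2=1/a_1$.

Consider the class $\eta:=e_1(H_2-a_1H_1)$. It is annihilated by $p_1$ and by $f_2$. Then $\eta H_2^2=\eta e_2$, so $\eta$ is also annihilated by the quintic form $H_2^2(H_1-a_2H_2)p_2$. If this form were coprime to $p_1$, the ideal generated by the two would contain $H_1^6$. This is impossible, since $\pi_{1*}(\eta H_1^6)=2e_1H_1^6\neq 0$.

As $p_1$ is irreducible over $\R$, it must be proportional to $p_2$. This gives $k_2>0$ and the second formula. By symmetry, $y_1=1/a_2$.

The second formula implies $t_1t_2<1$. Therefore $a_1a_2\neq 1$: otherwise $a_1=a_2=1$, and (\ref{eq:lambda}) would give $t_1t_2=x_1x_2=1$.

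The class $e_ip_ie_j$ is annihilated by $H_j-a_iH_i$ and by $(H_i-a_jH_j)p_j$. Modulo the first form, the second one is a nonzero multiple of $H_i^3$. So $e_ip_ie_jH_i^3=0$, and we obtain
$$a_i^2\,e_ip_iH_i^5=e_ip_iH_j^2H_i^3=e_ip_if_jH_i^3=\big((a_i-t_i)^2+k_i\big)\,e_if_jH_i^5.$$
We push this forward to $Y_i$. Since $\pi_{i*}p_i=2(a_i-t_i)H_i$ and $e_iH_i^6\neq 0$, the third formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
Assume that $X$ is as in Setup \ref{set:nine}, and write $x:=x_1=1/x_2$. By Lemma \ref{lem:numbers} we have $\lambda_i>0$, that is, $x_i>y_i$. Together with (\ref{eq:lambda}) this gives
\begin{equation}\label{eq:final}
x+\frac{1}{a_2}=a_1+t_1,\qquad \frac1x+\frac{1}{a_1}=a_2+t_2,\qquad \frac{1}{a_2}<x<a_1.
\end{equation}
By the same lemma, either $t_1=t_2=0$ or $0<t_1t_2<1$. Since $t_i\in\frac12\Z$, up to exchanging the indices we may assume that $|t_1|\leq 1/2$ and $|t_2|\leq 3/2$.

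If $t_1=t_2=0$, then $(a_1a_2-1)^2=a_1a_2$, which has no integral solution.

If $t_1=1/2$, then $t_2\geq 1/2$. The inequalities in (\ref{eq:final}) give $t_1<1/a_2$ and $t_2<1/a_1$. So $a_1=a_2=1$, which contradicts those same inequalities.

We are left with $t_1=-1/2$ and $t_2\in\{-1/2,-1,-3/2\}$.
\begin{itemize}
\item If $a_1=1$, then $x=1/2-1/a_2>1/a_2$, so $a_2\geq 5$. The second equation reads $a_2+t_2=3+4/(a_2-2)$. For $a_2=5$ the right hand side is not in $\frac12\Z$. For $a_2\geq 6$ it is at most $4$, while the left hand side is at least $9/2$.
\item If $a_1\geq 3$, then $x\geq 3/2$, so $0<a_2+t_2\leq 1$. Equality would force $a_1=3$, $a_2=1$ and $t_2=0$. Hence $a_2+t_2=1/2$, and so $a_2\in\{1,2\}$ and $(x-2)(a_1-2)=4$. Here $x$ equals $a_1-3/2$ or $a_1-1$, and in neither case is there an integral solution.
\item If $a_1=2$, then $x=3/2-1/a_2>1/a_2$, so $a_2\geq 2$ and $2/3<1/x\leq 1$. By the second equation $1/x\in\frac12\Z$. Thus $x=1$, $a_2=2$ and $t_2=-1/2$, and (\ref{eq:lambda}) gives $\lambda_1=2$. But Lemma \ref{lem:numbers} gives $k_1=3/4$ and $\lambda_1=10/7$.
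\end{itemize}
Every case is contradictory, so $n\leq 8$.
\end{proof}

\section{Examples and Fano bundles}\label{sec:ex}

\begin{example}\label{ex:flag}
Let $F$ be the complete flag manifold of type $A_2$, $B_2$ or $G_2$, of dimension $3$, $4$ or $6$. It has two $\P^1$-bundle structures, so the bound in Theorem \ref{thm:main} (2) is attained.

Let $X\to F$ be the double cover branched along a smooth anticanonical divisor. This divisor is ample, so $X$ has Picard number two. It has degree two on the fibers of both projections of $F$, so both of them induce conic bundle structures on $X$. Each has singular fibers. The two Chern--Wu classes vanish, and these manifolds realize all the values of $n$ in Proposition \ref{prop:theta}.
\end{example}

For rank two Fano bundles, Theorem \ref{thm:main} (2) gives a bound that requires no hypothesis on $b_4$.

\begin{corollary}\label{cor:fano}
Let $V$ be a rank two vector bundle on a Fano manifold $Y$ of Picard number one. If $\P(V)$ has a second contraction which is a conic bundle, then $\dim Y\leq 5$.
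\end{corollary}

\begin{remark}\label{rem:gap}
The restriction $n\geq 9$ in Section \ref{sec:bound} comes from (\ref{eq:lef}), which we need in degree eight. For a manifold of dimension $7$, $8$ or $9$ as in Theorem \ref{thm:main}, if there is any, Propositions \ref{prop:theta} and \ref{prop:count} still apply. Both fibrations would have double lines, the Chern--Wu relation would fail for at least one of them, and $h^{2,2}(Y_1)=h^{2,2}(Y_2)\geq 2$.
\end{remark}

\end{document}
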